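\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\newcommand{\e}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\Lev}{\mathcal L}

\begin{document}

\title[Non-differentiability of conjugacies: a short proof]{Non-differentiability of conjugacies between expanding interval maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jordan, Kesseb\"ohmer, Pollicott and Stratmann determined the Hausdorff dimension of the sets on which a singular conjugacy between expanding piecewise $C^{1+\epsilon}$ interval maps has infinite derivative, or has no derivative. We give a short proof of their theorem. One pigeonhole estimate gives all the upper bounds. The same estimate, applied to the inverse conjugacy, produces the points of infinite derivative, and Birkhoff's ergodic theorem produces the points without a derivative. No analysis of runs of digits and no law of the iterated logarithm are needed. We also recover the rigidity dichotomy of these authors.
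\end{abstract}
\maketitle

\section{Introduction and statement of results}

This paper gives a new proof of the dimension formula of Jordan, Kesseb\"ohmer, Pollicott and Stratmann \cite{JKPS} for the points at which a conjugacy between two interval maps fails to be differentiable. Fix $d\ge2$ and $\epsilon>0$, and let $S$ and $T$ be expanding piecewise $C^{1+\epsilon}$ maps of $\U:=[0,1]$ with $d$ increasing full branches. Thus the inverse branches $f_1,\dots,f_d$ of $S$ are $C^{1+\epsilon}$ maps of $\U$ with $0<f_a'<1$, whose images have disjoint interiors and fill $\U$ from left to right. The same holds for the inverse branches $g_1,\dots,g_d$ of $T$. Let $\sigma$ be the shift on $\Sigma:=\{1,\dots,d\}^{\N}$, and let $\pi_S,\pi_T:\Sigma\to\U$ be the coding maps. The conjugacy is the increasing homeomorphism $\Theta$ of $\U$ with $\Theta\circ\pi_S=\pi_T$, or equivalently with $\Theta\circ f_a=g_a\circ\Theta$ for all $a$. Taking one-sided derivatives at $0$ and $1$, put
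\begin{gather*}
\D_0:=\{\xi\in\U:\Theta'(\xi)=0\},\qquad
\D_\infty:=\{\xi\in\U:\Theta'(\xi)=\infty\},\\
\D_\sim:=\{\xi\in\U:\Theta'(\xi)\text{ does not exist in }[0,\infty]\}.
\end{gather*}

The formula is expressed through the negative H\"older continuous potentials
\[
\phi(x):=\log f_{x_1}'(\pi_S(\sigma x)),\qquad
\psi(x):=\log g_{x_1}'(\pi_T(\sigma x)).
\]
We write $S_n\phi:=\sum_{k<n}\phi\circ\sigma^k$ for Birkhoff sums, and set
\[
\Lev(1):=\pi_S\Big\{x\in\Sigma:\lim_{n\to\infty}\frac{S_n\phi(x)}{S_n\psi(x)}=1\Big\}.
\]
The maps $S$ and $T$ are \emph{cohomologically dependent} if $b\phi+c\psi=u\circ\sigma-u$ for some $(b,c)\ne(0,0)$ and some $u\in C(\Sigma)$. Otherwise they are \emph{cohomologically independent}. With $P$ denoting topological pressure, define $\beta$ and $\tilde\beta$ on $\R$ by
\[
P(s\phi+\beta(s)\psi)=0,\qquad\tilde\beta(s):=s+\beta(s).
\]
The function $\beta$ is strictly decreasing, with $\beta(0)=1$ and $\beta(1)=0$. In the independent case it is also strictly convex (see (F3) below). Then $\tilde\beta$ attains its minimum at a single point $s_0\in(0,1)$, which is characterised by $\beta'(s_0)=-1$.

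\begin{thm}[{\cite[Theorem 1.1]{JKPS}}]\label{main}
If $S$ and $T$ are cohomologically independent, then
\[
0<\dim_H(\D_\sim)=\dim_H(\D_\infty)=\dim_H(\Lev(1))=\tilde\beta(s_0)<1 .
\]
\end{thm}

With little extra work we also obtain the accompanying rigidity theorem.

\begin{thm}[{\cite[Theorem 1.2]{JKPS}}]\label{rigid}
The conjugacy $\Theta$ is a $C^{1+\epsilon}$ diffeomorphism precisely when $\dim_H(\D_\sim)=0$. In fact, the following dichotomy holds.
\begin{enumerate}
\item If $S$ and $T$ are cohomologically dependent, then $\Theta$ is a $C^{1+\epsilon}$ diffeomorphism, so that $\D_0$, $\D_\infty$ and $\D_\sim$ are empty.
\item If they are cohomologically independent, then $\D_0$ has full Lebesgue measure, $0<\dim_H(\D_\infty)=\dim_H(\D_\sim)<1$, and the best H\"older exponent of $\Theta$ is $(\sup_{s\in\R}-\beta'(s))^{-1}$.
\end{enumerate}
\end{thm}

The difficulty in Theorem \ref{main} is that difference quotients at a point are not controlled by the cylinders containing that point. In \cite{JKPS} this is overcome by measuring the runs of the digits $1$ and $d$. The upper bound there uses a formula for the difference quotient across two such runs, a case distinction according to the multipliers at the fixed points $0$ and $1$, and a stopping-time cover. The lower bounds use a Khintchine-type estimate for the runs and the law of the iterated logarithm. Runs of digits are also central to the work of Kesseb\"ohmer and Stratmann \cite{KS} and of Troscheit \cite{Tr} on devil's staircases. Later, Jaerisch and Sumi \cite{JS} found the dimension spectrum of the pointwise H\"older exponent of $\Theta$, and Allaart and Jaerisch \cite{AJ} extended this to the exponent defined by polynomial approximation.

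Our upper bound is closest to the argument of \cite{JS}, where a ball is covered by two explicitly constructed cylinders of comparable size and the heavier one is retained. We use that idea, but replace the construction by a standard Moran cover (see \cite{Pe}), and we apply it to the whole of $\U\setminus\D_0$ at once. The main new step is to \emph{deduce the lower bound for $\D_\infty$ from this upper bound}. The map $\Theta$ has infinite derivative exactly where $\Theta^{-1}$ has derivative zero, and $\Theta^{-1}$ is a conjugacy of the same kind. So a measure whose image under $\Theta$ has large enough dimension must be concentrated on $\D_\infty$. Finally, for $\D_\sim$ we replace the law of the iterated logarithm by a recurrence property due to Kesten \cite{Ke} and Atkinson \cite{At}, whose short proof we include.

Section \ref{sec:main} contains the proof of Theorem \ref{main}, and Section \ref{sec:rigid} that of Theorem \ref{rigid}. Section \ref{sec:ex} illustrates the inversion step with an example.

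\begin{rem}
(1) The equilibrium measures used for the lower bounds are those of \cite{JKPS}. No lemma of that paper is assumed, and neither is any multifractal formalism or dimension formula for invariant measures.

(2) Passing to the inverse of a distribution function is a known device in multifractal analysis \cite{MR}, and the symmetry of $\dim_H(\D_\sim)$ in $S$ and $T$ is noted in \cite{JKPS} as a consequence of the theorem. We do not know of an earlier use of inversion to prove the lower bound for $\D_\infty$.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{The geometry of cylinders}

For a word $w=w_1\dots w_n$, let $[w]\subset\Sigma$ be its cylinder, let $f_w:=f_{w_1}\circ\dots\circ f_{w_n}$, and define $g_w$ likewise. Put
\[
I_w:=f_w(\U),\qquad J_w:=g_w(\U)=\Theta(I_w).
\]
We write $x|n$ for the first $n$ letters of $x\in\Sigma$, and $\chi:=\psi-\phi$. The constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $S$, $T$ and the parameter $s$ in use. We need three textbook facts; see \cite[Chapter 1]{Bo}, \cite[Chapter 4]{PP} and \cite{Pe}.

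\begin{itemize}
\item[(F1)] \emph{Bounded distortion.} The functions $\log f_w'$ and $\log g_w'$ are $\epsilon$-H\"older with a constant independent of $w$. Hence $|I_{x|n}|\asymp\e^{S_n\phi(x)}$ and $|J_{x|n}|\asymp\e^{S_n\psi(x)}$.
\item[(F2)] \emph{Gibbs property.} The equilibrium measure $\mu_s$ of $s\phi+\beta(s)\psi$ is an ergodic $\sigma$-invariant probability measure, and $\mu_s[w]\asymp|I_w|^s|J_w|^{\beta(s)}$.
\item[(F3)] \emph{Derivative of pressure.} The function $\beta$ is real analytic, and
\[
\alpha(s):=-\beta'(s)=\frac{\int\phi\,d\mu_s}{\int\psi\,d\mu_s}.
\]
If $S$ and $T$ are cohomologically independent, then $\alpha$ is strictly decreasing.
\end{itemize}

For $0<r<1$, let $W_r$ be the set of words $w$ such that $|I_w|\le r$ and no shorter prefix of $w$ has this property. The cylinders $[w]$, $w\in W_r$, partition $\Sigma$. We call the corresponding intervals $I_w$ the \emph{$r$-tiles}.

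\begin{lem}\label{tiles}
Every $r$-tile has length $\asymp r$. There is a constant $M$, independent of $r$, such that every interval $V\subset\U$ with $|V|\le r$ meets at most $M$ of the $r$-tiles. One of these tiles $I_w$ satisfies $|J_w|\ge|\Theta(V)|/M$.
\end{lem}

\begin{proof}
By (F1), appending a letter to $w$ changes $|I_w|$ by a bounded factor. So there is $c>0$ such that all $r$-tiles have length between $cr$ and $r$. Their interiors are disjoint, and those which meet $V$ lie in an interval of length $3r$, so we may take $M=3/c$. These tiles cover $V$, and therefore their images $J_w$ cover $\Theta(V)$.
\end{proof}

For the rest of this section $S$ and $T$ are cohomologically independent, and
\[
p:=s_0,\qquad q:=\beta(s_0),\qquad h:=p+q=\tilde\beta(s_0),\qquad\mu:=\mu_{s_0}.
\]
Since $0<s_0<1$, both $p$ and $q$ are positive. Since $\tilde\beta$ is strictly convex and $\tilde\beta(0)=\tilde\beta(1)=1$, we have $h<1$. Thus $0<h<1$, and it remains to show that the three sets have dimension $h$.

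\subsection{The upper bound}

Both $\D_\sim$ and $\D_\infty$ lie in $\U\setminus\D_0$. So part (1) of the next proposition contains all three upper bounds.

\begin{prop}\label{upper}\ 
\begin{enumerate}
\item The sets $\U\setminus\D_0$ and $\Lev(1)$ have Hausdorff dimension at most $h$.
\item The set $\Theta(\U\setminus\D_\infty)$ has Hausdorff dimension at most $h$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $\delta>0$, and call an $r$-tile $I_w$ \emph{heavy} if $|J_w|\ge r^{1+\delta}$. For a heavy tile,
\[
\mu[w]\asymp|I_w|^p|J_w|^q\gg r^{h+q\delta},
\]
so the number of heavy $r$-tiles is $\ll r^{-h-q\delta}$. Let $E$ be the set of points lying within distance $r$ of a heavy $r$-tile for infinitely many $r\in\{2^{-k}:k\in\N\}$. The $r$-neighbourhood of a tile has length at most $3r$, and
\[
\sum_k2^{k(h+q\delta)}(3\cdot2^{-k})^t<\infty\qquad\text{for all }t>h+q\delta .
\]
Hence $\dim_H(E)\le h+q\delta$. As $\delta$ is arbitrary, it suffices to show that $E$ contains both sets.

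If $\xi\notin\D_0$, there are $b>0$ and arbitrarily short intervals $V$ with endpoint $\xi$ such that $|\Theta(V)|\ge b|V|$. Choose $r=2^{-k}$ with $r/2<|V|\le r$. By Lemma \ref{tiles}, $V$ meets an $r$-tile $I_w$ with $|J_w|\ge br/(2M)$, and this tile is heavy once $r$ is small. So $\xi\in E$.

If $S_n\phi(x)/S_n\psi(x)\to1$ and $w$ is the prefix of $x$ in $W_r$, then $\log|J_w|/\log r\to1$ as $r\to0$, by (F1). So $I_w$ is heavy for all small $r$, and $\pi_S(x)\in E$.

(2) The difference quotients of $\Theta^{-1}$ are the reciprocals of those of $\Theta$. Thus $\Theta(\U\setminus\D_\infty)$ is the set of points at which $\Theta^{-1}$ does not have derivative zero. Now repeat the proof of (1) with $S$ and $T$ interchanged. This replaces $\Theta$ by $\Theta^{-1}$ and swaps $I_w$ with $J_w$ and $p$ with $q$. The measure $\mu$ and the sum $h=p+q$ are unchanged.
\end{proof}

\subsection{The lower bound}

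We use the mass distribution principle in the following form, which goes back to Billingsley \cite{Bi}.

\begin{lem}\label{mass}
Let $0<s<1$, and let $X\subset\Sigma$ have positive outer $\mu_s$-measure. Then
\[
\dim_H(\pi_S(X))\ge s+\frac{\beta(s)}{\alpha(s)},\qquad
\dim_H(\pi_T(X))\ge s\alpha(s)+\beta(s).
\]
\end{lem}

\begin{proof}
By the ergodic theorem, $\log|I_{x|n}|/\log|J_{x|n}|\to\alpha(s)$ for $\mu_s$-almost every $x$. For such $x$, (F2) gives
\[
\frac{\log\mu_s[x|n]}{\log|I_{x|n}|}\to s+\frac{\beta(s)}{\alpha(s)},\qquad
\frac{\log\mu_s[x|n]}{\log|J_{x|n}|}\to s\alpha(s)+\beta(s).
\]
Let $t>0$ be smaller than the first limit. Then there are a constant $C$ and a set $Y\subset X$ of outer measure $m>0$ such that $\mu_s[y|n]\le C|I_{y|n}|^t$ for all $y\in Y$ and $n\in\N$. If $V$ is an interval of length $r\in(0,1)$, then by Lemma \ref{tiles} the set $Y\cap\pi_S^{-1}(V)$ is covered by at most $M$ cylinders, each of measure at most $Cr^t$. Hence every cover of $\pi_S(X)$ by such intervals satisfies $\sum_i|V_i|^t\ge m/(MC)$, and so $\dim_H(\pi_S(X))\ge t$. The second inequality follows in the same way from the second limit, using the tiles of $T$.
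\end{proof}

\begin{prop}\label{infinite}
We have $\dim_H(\D_\infty)\ge h$.
\end{prop}

\begin{proof}
Let $0<s<s_0$. Then $\alpha(s)>1$, and so
\[
s\alpha(s)+\beta(s)>s+\beta(s)\ge h .
\]
The set $X:=\pi_S^{-1}(\U\setminus\D_\infty)$ satisfies $\pi_T(X)=\Theta(\U\setminus\D_\infty)$, which has dimension at most $h$ by Proposition \ref{upper}(2). The second inequality of Lemma \ref{mass} therefore forces $X$ to be $\mu_s$-null. The first inequality, applied to $\Sigma\setminus X$, gives $\dim_H(\D_\infty)\ge s+\beta(s)/\alpha(s)$. The right-hand side tends to $h$ as $s\nearrow s_0$.
\end{proof}

\begin{prop}\label{none}
For $\mu$-almost every $x$ we have $\pi_S(x)\in\Lev(1)\cap\D_\sim$. Consequently, $\Lev(1)$ and $\D_\sim$ have Hausdorff dimension at least $h$.
\end{prop}

\begin{proof}
Since $\alpha(s_0)=1$, the second assertion follows from the first by Lemma \ref{mass}. For the same reason $\int\chi\,d\mu=0$, and the ergodic theorem gives $\pi_S(x)\in\Lev(1)$ almost everywhere.

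Suppose that $\Theta'(\xi)$ exists in $[0,\infty]$ at $\xi=\pi_S(x)$. The ratio $|J_{x|n}|/|I_{x|n}|$ is a convex combination of the difference quotients between $\xi$ and the endpoints of $I_{x|n}$ other than $\xi$, so it tends to $\Theta'(\xi)$. This ratio is $\asymp\e^{S_n\chi(x)}$. Hence $S_n\chi(x)$ stays bounded, tends to $+\infty$, or tends to $-\infty$. We show that each possibility occurs only on a $\mu$-null set.

\emph{Bounded sums.} For $s<s_0$ we have $\alpha(s)>1$, that is, $\int\chi\,d\mu_s>0$. So there is a point $y$ with $S_m\chi(y)\to\infty$. Since $\mu$ is ergodic and positive on cylinders, almost every $x$ has, for each $m$, an iterate $\sigma^nx\in[y|m]$. By (F1),
\[
S_{n+m}\chi(x)-S_n\chi(x)=S_m\chi(y)+O(1),
\]
and so the sums $S_n\chi(x)$ are unbounded.

\emph{Infinite limits} (compare \cite{Ke,At}). Suppose that $S_n\chi\to+\infty$ on a set of positive measure. Then for some $N$ the set
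\[
B:=\{x:S_n\chi(x)\ge1\text{ for all }n\ge N\}
\]
has positive measure. By the ergodic theorem there is a point $x$ with $S_n\chi(x)/n\to0$ whose visiting times $n_0<n_1<\cdots$ to $B$ satisfy $k/n_k\to\mu(B)$. As $n_{k+N}-n_k\ge N$, we have $S_{n_{k+N}}\chi(x)\ge S_{n_k}\chi(x)+1$ for every $k$. Therefore
\[
\frac{S_{n_{kN}}\chi(x)}{n_{kN}}\ge\frac{k+S_{n_0}\chi(x)}{n_{kN}}\longrightarrow\frac{\mu(B)}{N}>0,
\]
which is a contradiction. The same argument for $-\chi$ excludes the limit $-\infty$.
\end{proof}

Propositions \ref{upper}, \ref{infinite} and \ref{none} together prove Theorem \ref{main}.

\section{Proof of Theorem \ref{rigid}}\label{sec:rigid}

It suffices to prove (1) and (2). Taking $r=|V|$ in Lemma \ref{tiles}, we see that for $\gamma>0$,
\begin{equation}\label{holder}
\Theta\text{ is $\gamma$-H\"older}\quad\Longleftrightarrow\quad|J_w|\ll|I_w|^\gamma\text{ for all words }w .
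\end{equation}

\emph{The dependent case.} Here $bS_n\phi+cS_n\psi$ is uniformly bounded. As $\phi,\psi<0$, it follows that $|J_w|\asymp|I_w|^\gamma$ for some $\gamma>0$. Over the words of any given length, $\sum|I_w|=\sum|J_w|=1$, and this forces $\gamma=1$. By \eqref{holder} and its analogue for $\Theta^{-1}$, the map $\Theta$ is bi-Lipschitz. It therefore has a derivative $\kappa\in(0,\infty)$ at some point $\xi=\pi_S(x)$.

We now rescale at $\xi$. This is a classical way of proving smoothness of conjugacies; compare \cite{SS,Cui,JKPS}. For $w=x|n$, put
\[
F_n:=\frac{f_w-f_w(0)}{|I_w|},\qquad G_n:=\frac{g_w-g_w(0)}{|J_w|}.
\]
These are increasing diffeomorphisms of $\U$. By (F1), the functions $\log F_n'$ and $\log G_n'$ are uniformly bounded and uniformly $\epsilon$-H\"older. By the Arzel\`a--Ascoli theorem, $F_n$ and $G_n$ converge along a common subsequence to $C^{1+\epsilon}$ diffeomorphisms $F$ and $G$ of $\U$. Since $g_w\circ\Theta=\Theta\circ f_w$ and $\xi\in I_w$, differentiability at $\xi$ gives, uniformly on $\U$,
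\[
|J_w|\,G_n\circ\Theta=\Theta\circ f_w-\Theta(f_w(0))=|I_w|\,(\kappa F_n+o(1)).
\]
Evaluating at $1$ shows that $|J_w|/|I_w|\to\kappa$. Hence $G\circ\Theta=F$, and $\Theta=G^{-1}\circ F$ is a $C^{1+\epsilon}$ diffeomorphism.

\emph{The independent case.} The statement on dimensions is Theorem \ref{main}. The set $\U\setminus\D_0$ is Lebesgue-null, since its dimension is at most $h<1$ by Proposition \ref{upper}.

Let $\varrho:=\sup\alpha$, which is finite by (F3). Since $\alpha$ is decreasing, $\beta(s)/|s|\to\varrho$ as $s\to-\infty$. Given a word $w$ of length $n$, let $x:=www\ldots$ . Applying (F2) to $\mu_s[x|kn]\le1$ and letting $k\to\infty$, we obtain
\[
sS_n\phi(x)+\beta(s)S_n\psi(x)\le0\qquad\text{for all }s\in\R .
\]
Dividing by $|s|$ and letting $s\to-\infty$ gives $\varrho\,S_n\psi(x)\le S_n\phi(x)$. Thus $|J_w|\ll|I_w|^{1/\varrho}$, and $\Theta$ is $1/\varrho$-H\"older by \eqref{holder}. Conversely, if $\Theta$ is $\gamma$-H\"older, then $S_n\psi\le\gamma S_n\phi+O(1)$. Integrating against $\mu_s$ and letting $n\to\infty$ gives $\gamma\alpha(s)\le1$ for all $s$, so $\gamma\le1/\varrho$. This proves Theorem \ref{rigid}.

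\section{An example}\label{sec:ex}

Consider the Salem family treated in \cite{JKPS}. Here $T$ is the doubling map, and $S$ has two affine branches, on intervals of lengths $\tau$ and $1-\tau$ with $0<\tau<1/2$. Then $\beta(s)=\log_2(\tau^s+(1-\tau)^s)$, and $\mu_s$ is the Bernoulli measure giving the first digit the weight $\theta=\tau^s/(\tau^s+(1-\tau)^s)$. Write $H(\theta):=-\theta\log_2\theta-(1-\theta)\log_2(1-\theta)$. Solving $\alpha(s_0)=1$ gives
\[
h=H(\theta_0),\qquad\theta_0=\frac{\log(2(1-\tau))}{\log((1-\tau)/\tau)}\in(\tau,1/2).
\]
The parameters $0<s<s_0$ correspond to $\theta_0<\theta<1/2$. For these, $\mu_s\circ\pi_T^{-1}$ has dimension $H(\theta)>H(\theta_0)$. It therefore gives no mass to the set where $\Theta^{-1}$ does not have derivative zero, since that set has dimension at most $H(\theta_0)$. So $\Theta'=\infty$ almost everywhere for $\mu_s\circ\pi_S^{-1}$, which is the step used in Proposition \ref{infinite}.

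\end{document}
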